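\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\nc}{\newcommand}
\nc{\ggo}{\mathfrak{g}} \nc{\kg}{\mathfrak{k}} \nc{\hg}{\mathfrak{h}}
\nc{\pg}{\mathfrak{p}} \nc{\qg}{\mathfrak{q}} \nc{\mg}{\mathfrak{m}}
\nc{\lgo}{\mathfrak{l}} \nc{\tg}{\mathfrak{t}}
\nc{\sog}{\mathfrak{so}} \nc{\sug}{\mathfrak{su}} \nc{\spg}{\mathfrak{sp}}
\nc{\SO}{\mathrm{SO}} \nc{\SU}{\mathrm{SU}} \nc{\Spe}{\mathrm{Sp}}
\nc{\Eg}{\mathrm{E}} \nc{\Fg}{\mathrm{F}} \nc{\Gg}{\mathrm{G}}
\nc{\RR}{\mathbb{R}} \nc{\CC}{\mathbb{C}}
\nc{\la}{\langle} \nc{\ra}{\rangle} \nc{\ip}{\langle\cdot,\cdot\rangle}
\nc{\unm}{\tfrac{1}{2}} \nc{\unc}{\tfrac{1}{4}} \nc{\vp}{\varphi}
\nc{\ad}{\operatorname{ad}} \nc{\Ad}{\operatorname{Ad}}
\nc{\tr}{\operatorname{tr}} \nc{\rank}{\operatorname{rk}}
\nc{\Ricci}{\operatorname{Ric}} \nc{\ricci}{\operatorname{Rc}}
\nc{\kil}{\operatorname{B}} \nc{\cas}{\operatorname{C}}

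\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Aligned homogeneous spaces revisited]{Ricci curvature and normal Einstein metrics on aligned homogeneous spaces, revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Lauret and Will for the Ricci curvature of diagonal metrics on an aligned homogeneous space $G_1\times G_2/K$, by reading it off a Riemannian submersion. We also revisit their theorem that the only aligned spaces with a normal Einstein metric are the Ledger-Obata spaces. For three or more simple factors we prove it with no classification. For two factors it is false as stated, and we determine all the exceptions, without using the classification of standard Einstein spaces.
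\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

Let $M=G/K$ be a compact homogeneous space, where $G=G_1\times\dots\times G_s$ has $s\geq 2$ simple factors and $\dim K>0$. The space is called {\it aligned} if the Killing forms of the factors pull back to positive multiples of a single form on $\kg$. This class was introduced in \cite{H3} in connection with the equality $b_3(M)=s-1$. In \cite{LW}, Lauret and Will state two general theorems on its curvature, one on normal metrics and one on diagonal metrics. The purpose of this paper is to treat both by simpler means.

A {\it normal} metric $g_b=(z_1,\dots,z_s)$ is one induced by a bi-invariant metric $\sum z_i(-\kil_{\ggo_i})$. According to \cite[Theorem 1.1]{LW}, it can only be Einstein on a Ledger-Obata space. That statement needs a correction when $s=2$, and the complete answer is the following. Spaces with the same pair $(\ggo,\kg)$ are not distinguished.

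\begin{theorem}\label{thm-normal}
A normal metric $g_b=(z_1,\dots,z_s)$ on an aligned space $M$ is Einstein if and only if, after reordering the factors, one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $M$ is a Ledger-Obata space $K\times\dots\times K/\Delta K$, and $z_1=\dots=z_s$ if $s\geq 3$.

\item $M=G_1\times K/\Delta K$, where $K\subsetneq G_1$ is simple and the standard metric on $G_1/K$ is Einstein, and $z_1/z_2=1+2(\kappa-a)$. Here $\kappa$ and $a$ are the Casimir and Killing constants of $G_1/K$.

\item $M^{19}=\SO(6)\times\Spe(2)/\Spe(1)^2$ and $z_1/z_2=\tfrac32$, or $M^{61}=\SO(10)\times\Spe(4)/\Spe(2)^2$ and $z_1/z_2=\tfrac54$. Here $K$ projects onto the block diagonal subgroups $\SO(3)^2$ and $\Spe(1)^2$, respectively $\SO(5)^2$ and $\Spe(2)^2$.
\end{enumerate}
\end{theorem}

The metrics in (ii) are known left-invariant Einstein metrics on $G_1$, due to Jensen \cite{Jns} and D'Atri and Ziller \cite{DtrZll}. The space $M^{19}$ is shown in \cite[\S6.2]{LW} to carry two Einstein metrics, but it is not noticed there that one of them is normal. We confirm this by a second computation in Example \ref{check}.

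The argument in \cite{LW} inspects the tables of \cite{HHK}, which rest on the classification of standard Einstein spaces by Wang and Ziller \cite{WngZll}. We replace those tables with one observation: the traceless part of the orthogonal projection of $\ggo_i$ onto $\kg$ is an eigenvector of the Casimir operator of $S^2\ggo_i$. This settles the case $s\geq 3$ in \S\ref{normal-sec}.

We turn to the main formula of \cite{LW}. Let $s=2$ and write $\kg=\kg_0\oplus\dots\oplus\kg_t$ as the sum of its center $\kg_0$ and its simple ideals. The $\kil_\ggo$-orthogonal complement of $\kg$ splits as
\begin{equation}\label{dec}
\pg=\pg_1\oplus\pg_2\oplus\pg_3^0\oplus\dots\oplus\pg_3^t,
\end{equation}
where $\pg_i\subset\ggo_i$ and $\pg_3^l\simeq\kg_l$. The {\it diagonal} metric $g=(x_1,x_2,x_{3,0},\dots,x_{3,t})$ is obtained by scaling $-\kil_\ggo$ on these summands by the given positive numbers. The constants $c_i$, $\lambda_l$, $a_{il}=c_i\lambda_l$ and the Casimir operators $\cas_{i,l}$ are recalled in \S\ref{preli}, and we set
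$$
b_1:=\tfrac{1}{c_2}=\tfrac{c_1-1}{c_1}, \qquad b_2:=\tfrac{1}{c_1}.
$$

\begin{theorem}[{\cite[Theorem 1.2]{LW}}]\label{thm-ric}
For any diagonal metric $g$ on an aligned space $G_1\times G_2/K$, the Ricci operator preserves each summand in \eqref{dec}, and
\begin{align}
\Ricci(g)|_{\pg_i}&=\frac{1}{4x_i}I+\frac{1}{2x_i}\sum_{l=0}^t\Big(1-\frac{b_ix_{3,l}}{x_i}\Big)\cas_{i,l}, \qquad i=1,2, \label{ri}\\
\Ricci(g)|_{\pg_3^l}&=r_3^lI, \qquad
r_3^l=\frac{\lambda_l}{4b_1b_2x_{3,l}}+\frac{x_{3,l}}{4}\sum_{i=1}^2\frac{b_i(1-a_{il})}{x_i^2}. \label{r3}
\end{align}
In particular, any orthogonal decomposition $\pg_i=\bigoplus_j\pg_i^j$ into $\Ad(K)$-irreducible subspaces is $\ricci(g)$-orthogonal, and the Ricci eigenvalue on $\pg_i^j$ is given by \eqref{ri} with $\cas_{i,l}$ replaced by its value $\kappa_{i,l}^j$ on $\pg_i^j$.
\end{theorem}

The proof in \cite[Propositions 4.2, 5.1 and 6.1]{LW}, which follows \cite{BRF}, expands the general Ricci formula term by term over an arbitrary normal background metric, and then specializes and simplifies. Another proof, by structural constants, is given in \cite[\S3]{Es2} for equal $x_{3,l}$'s and scalar Casimir operators. Both have to compute the contribution of the bracket on $\pg_3=\bigoplus\pg_3^l$. In \S\ref{diag-sec} we use instead that $M$ fibers over a product of two standard homogeneous spaces, with fiber the group $K$ endowed with a bi-invariant metric. The Ricci tensors of base and fiber do not depend on the parameters, and each remaining term is read off directly. The use of such fibrations is classical (see \cite[Chapter 9]{Bss} and \cite{Jns}), and general formulas for them in terms of Casimir operators were given by Ara\'ujo \cite{Arj}.

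The proof of Theorem \ref{thm-ric} depends only on \S\ref{preli}. The last section, \S\ref{E-sec}, serves to show that the list in Theorem \ref{thm-normal}, (iii) is complete. The case-by-case applications collected in \cite[Theorem 1.3]{LW} are not reconsidered here.

\section{Aligned homogeneous spaces}\label{preli}

\subsection{Definition}
All our computations are local, so we take $K$ connected. We write $\ip:=-\kil_\ggo$, with norm $|\cdot|$, and $Z_i:=\pi_i(Z)$, where $\pi_i:\ggo\to\ggo_i$ is the projection. Of the equivalent definitions in \cite[\S2.1]{LW}, we use the following one.

\begin{definition}
$G/K$ is {\it aligned} if there are $c_1,\dots,c_s>0$ such that
\begin{equation}\label{al}
|Z_i|^2=\tfrac{1}{c_i}|Z|^2, \qquad\forall Z\in\kg,\quad i=1,\dots,s.
\end{equation}
\end{definition}

Thus $\sum\frac{1}{c_i}=1$ and each $\pi_i$ is injective on $\kg$. Define $\lambda_l$ by $\kil_{\kg_l}=\lambda_l\kil_\ggo|_{\kg_l}$, so $\lambda_0=0$; the index $l=0$ is omitted if $\kg_0=0$. By \eqref{al}, the Killing form of $\pi_i(\kg_l)$ is $a_{il}:=c_i\lambda_l$ times the restriction of $\kil_{\ggo_i}$. We have orthogonal decompositions
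$$
\ggo_i=\pi_i(\kg)\oplus\pg_i, \qquad \ggo=\lgo\oplus\pg_1\oplus\dots\oplus\pg_s, \qquad\mbox{where}\quad \lgo:=\pi_1(\kg)\oplus\dots\oplus\pi_s(\kg).
$$

\subsection{Casimir operators}
Let $\cas_{i,l}:=-\sum(\ad W_\alpha)^2:\ggo_i\to\ggo_i$, where $\{W_\alpha\}$ is an orthonormal basis of $\pi_i(\kg_l)$, and let $\cas_i:=\sum_l\cas_{i,l}$. Then $\cas_i=a_{il}I$ on $\pi_i(\kg_l)$. Each $\cas_{i,l}$ is symmetric, commutes with $\Ad(K)$ and preserves all $\Ad(K)$-invariant subspaces, so it is a scalar on the irreducible ones.

If $\{e_\alpha\}$ is an orthonormal basis of $\pg_i$, $X\in\pg_i$ and $W=\sum W^l$ with $W^l\in\pi_i(\kg_l)$, then
\begin{equation}\label{sums}
\sum_\alpha\big|[X,e_\alpha]_{\pi_i(\kg_l)}\big|^2=\la\cas_{i,l}X,X\ra, \qquad
\sum_{\alpha,\beta}\la[e_\alpha,e_\beta],W\ra^2=\sum_l(1-a_{il})|W^l|^2.
\end{equation}
Indeed, by the invariance of $\ip$, the first sum is $\sum|[W_\alpha,X]|^2$ and the second is $-\tr(\ad W|_{\pg_i})^2=-\kil_{\ggo_i}(W,W)+\kil_{\pi_i(\kg)}(W,W)$.

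On any compact homogeneous space, the normal metric defined by a bi-invariant inner product $Q$ has Ricci tensor
\begin{equation}\label{WZ}
\ricci=-\unc\kil_\ggo+\unm Q(\cas\cdot,\cdot)
\end{equation}
on the $Q$-orthogonal complement of $\kg$, where $\cas=-\sum(\ad Z^\alpha)^2$ for a $Q$-orthonormal basis $\{Z^\alpha\}$ of $\kg$ (see \cite[\S1]{WngZll} or \cite[7.89]{Bss}). In particular, the standard metric on $G_i/\pi_i(K)$ has Ricci operator $\unc I+\unm\cas_i|_{\pg_i}$.

\section{Normal metrics}\label{normal-sec}

\subsection{The Einstein condition}
We begin by expressing the Einstein equation in terms of the operators $\cas_i$.

\begin{proposition}\label{Econd}
Let $g_b=(z_1,\dots,z_s)$ be a normal metric on an aligned space.
\begin{enumerate}[{\rm (i)}]
\item For $s\geq 3$, $g_b$ is Einstein if and only if $z_1=\dots=z_s$ and each $\cas_i$ is a scalar on the whole of $\ggo_i$.

\item For $s=2$, $g_b$ is Einstein if and only if $a_i:=a_{il}$ is independent of $l$ and
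$$
2\cas_1|_{\pg_1}=\big(2a_1-1+\tfrac{z_1}{z_2}\big)I, \qquad
2\cas_2|_{\pg_2}=\big(2a_2-1+\tfrac{z_2}{z_1}\big)I.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Put $w_i:=z_i/c_i$ and scale so that $\sum w_i=1$. Then $g_b=\ip$ on $\kg$, so the operator $\cas$ in \eqref{WZ} equals $\frac{1}{c_i}\cas_i$ on $\ggo_i$. The $g_b$-orthogonal complement $\mg$ of $\kg$ in $\lgo$ is spanned by the vectors
$$
Z_{ij}:=\tfrac{1}{w_i}Z_i-\tfrac{1}{w_j}Z_j, \qquad Z\in\kg,\quad i\ne j.
$$
By \eqref{WZ}, $\ricci(g_b)=\rho g_b$ if and only if the form $g_b(T\cdot,\cdot)$ vanishes on $\mg\oplus\pg_1\oplus\dots\oplus\pg_s$, where
$$
T|_{\ggo_i}:=\tfrac{2}{c_i}\cas_i+\big(\tfrac{1}{z_i}-4\rho\big)I.
$$
The operator $T$ preserves $\pg_i$ and acts on $\pi_i(\kg_l)$ as the scalar $\tau_{il}:=2\lambda_l+\frac{1}{z_i}-4\rho$. So the condition is that $T=0$ on every $\pg_i$ and $g_b(T\mg,\mg)=0$. Let $Z\in\kg_l$ be a unit vector.

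If $s\geq 3$, then $g_b(TZ_{ij},Z_{ik})=\tau_{il}/w_i$ for distinct $i,j,k$. Hence the condition is $T=0$ on $\ggo$, which holds for some $\rho$ exactly in the situation described in (i).

If $s=2$, the condition on $\mg$ is $g_b(TZ_{12},Z_{12})=\tau_{1l}/w_1+\tau_{2l}/w_2=0$, that is,
$$
4\rho=2\lambda_l+\tfrac{w_2}{z_1}+\tfrac{w_1}{z_2}, \qquad\forall l.
$$
Thus $\lambda_l$ must be independent of $l$, and $T|_{\pg_1}=0$ says that $2\cas_1|_{\pg_1}$ is the scalar $2a_1+c_1w_1(\frac{1}{z_2}-\frac{1}{z_1})=2a_1-1+\frac{z_1}{z_2}$. The case of $\pg_2$ is symmetric.
\end{proof}

\subsection{Casimir pairs}\label{pairs-sec}
Let $\hg$ be a compact simple Lie algebra with the inner product $-\kil_\hg$, and let $0\ne\kg\subsetneq\hg$ be a subalgebra with orthogonal complement $\qg$. In this subsection $\cas:\hg\to\hg$ is the Casimir operator of $\kg$ for this inner product, and $P$ is the orthogonal projection onto $\kg$.

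\begin{definition}
We call $(\hg,\kg)$ a {\it Casimir pair} if $\cas|_\kg=aI$ and $\cas|_\qg=\kappa I$ for some $a,\kappa\in\RR$. We then set $u:=1+2(\kappa-a)$.
\end{definition}

Note that $\kappa>0$, as $\kg$ is not an ideal. We identify $S^2\hg$ with the space of symmetric operators on $\hg$, on which the Casimir operator of $\hg$ is
$$
\Omega(S):=-\sum_\alpha[\ad e_\alpha,[\ad e_\alpha,S]], \qquad \{e_\alpha\}\mbox{ an orthonormal basis of }\hg.
$$

\begin{lemma}\label{eigen}
For a Casimir pair, the traceless part of $P$ is an eigenvector of $\Omega$ with eigenvalue $1+u$, and
\begin{equation}\label{trace}
(1+u)\dim\kg=2\kappa\dim\hg.
\end{equation}
\end{lemma}

\begin{proof}
We have $-\sum(\ad e_\alpha)^2=I$ and, as in \eqref{sums}, $\sum|P[e_\alpha,X]|^2=\la\cas X,X\ra$ for all $X\in\hg$. Since $\cas=\kappa I+(a-\kappa)P$,
$$
\Omega(P)=2P+2\sum_\alpha(\ad e_\alpha)P(\ad e_\alpha)=2P-2\cas=(1+u)P-2\kappa I.
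$$
The left side is traceless, which gives \eqref{trace}. The first claim follows because $\Omega(I)=0$ and $P$ is not a scalar.
\end{proof}

Let $\theta$ be the highest root of $\hg_\CC$ and $\delta$ half the sum of the positive roots, and normalize by $(\theta,\theta)=2$. The dual Coxeter number is $h_\hg=1+(\theta,\delta)$, and $\Omega$ acts on an irreducible component $V(\nu)$ of highest weight $\nu$ as the scalar $(\nu,\nu+2\delta)/2h_\hg$. The next lemma can be read off Vogel's table of eigenvalues (see \cite[\S1]{LndMnv}). We give a uniform proof; its last step also appears in the proof of \cite[Proposition 3.1]{LndMnv}.

\begin{lemma}\label{spec}
The eigenvalue of $\Omega$ is $2+\frac{2}{h_\hg}$ on $V(2\theta)$, and it is less than $2$ on every other irreducible component of $S^2\hg_\CC$.
\end{lemma}

\begin{proof}
A component of $\hg_\CC\otimes\hg_\CC$ has highest weight $\theta+\beta$, where $\beta$ is a root or zero. Its eigenvalue is $2+D/2h_\hg$, where
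$$
D=2(\theta,\beta)+(\beta,\beta)-2-2(\theta-\beta,\delta).
$$
If $\beta=\theta$ then $D=4$, and if $(\theta,\beta)\leq 0$ then $D<0$. Otherwise $(\theta,\beta)=1$, so $\gamma:=\theta-\beta$ is a positive root of the same length as $\beta$. Then $D=(\gamma,\gamma)-2(\gamma,\delta)\leq 0$, with equality only if $\gamma$ is simple. But for simple $\gamma$, the weight space of $2\theta-\gamma$ in $S^2\hg_\CC$ is spanned by the product of root vectors $e_\theta e_{\theta-\gamma}$. This is a multiple of $e_{-\gamma}\cdot e_\theta^2\in V(2\theta)$, so no component has highest weight $2\theta-\gamma$.
\end{proof}

Together, the two lemmas give the following.

\begin{corollary}\label{gap}
A Casimir pair has either $u=1+\frac{2}{h_\hg}$ or $u<1$. In particular, $a\ne\kappa$.
\end{corollary}

\subsection{Normal Einstein metrics}

\begin{proof}[Proof of Theorem \ref{thm-normal}]
By Corollary \ref{gap}, $\cas_i$ is a scalar on $\ggo_i$ if and only if $\pi_i(\kg)=\ggo_i$. For $s\geq 3$, the theorem is therefore Proposition \ref{Econd}, (i).

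For $s=2$ we use Proposition \ref{Econd}, (ii). If $\pg_1=\pg_2=0$ there is no condition, and we are in case (i). If only $\pg_2$ vanishes, then $\kg\simeq\ggo_2$ is simple and only the equation on $\pg_1$ remains, which is case (ii). If $\pg_1,\pg_2\ne 0$, the condition is that both $(\ggo_i,\pi_i(\kg))$ be Casimir pairs, with constants satisfying
\begin{equation}\label{uu}
u_1u_2=1, \qquad z_1/z_2=u_1.
\end{equation}
The symmetric spaces $\SO(2n)/\SO(n)^2$ and $\Spe(2r)/\Spe(r)^2$ have $\kappa=\unm$ and, respectively, $a=\frac{n-2}{2n-2}$ and $a=\frac{r+1}{2r+1}$. Hence $u=\frac{n}{n-1}$ and $u=\frac{2r}{2r+1}$, whose product is $1$ when $n=2r+1$. As $\sog(2r+1)\simeq\spg(r)$ for $r=1,2$, we obtain the two spaces in (iii). They are aligned because both $\kil_{\ggo_i}$ pull back to multiples of $\kil_\kg$. Proposition \ref{only} below shows that \eqref{uu} has no other solutions.
\end{proof}

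\begin{remark}
The equations \eqref{uu} are also reached in the proof of \cite[Theorem 3.4]{LW}. There they are imposed even if $\pg_2=0$, and the search for a partner of $\Spe(rm)/\Spe(r)^m$ misses $\SO(6)/\SO(3)^2$ and $\SO(10)/\SO(5)^2$.
\end{remark}

\section{Diagonal metrics}\label{diag-sec}

From now on $s=2$, so $b_1+b_2=1$. By \eqref{al}, the orthogonal complement of $\kg$ in $\lgo$ is
$$
\pg_3=\vp(\kg), \qquad \vp(Z):=(b_1Z_1,-b_2Z_2),
$$
and the summands in \eqref{dec} are $\pg_3^l:=\vp(\kg_l)$. Again by \eqref{al},
\begin{equation}\label{homot}
|\vp(Z)|^2=b_1b_2|Z|^2, \qquad |\pi_i(U)|^2=b_i|U|^2, \qquad\forall Z\in\kg,\quad U\in\pg_3.
\end{equation}
The orthogonal projection $\pi_i(\kg)\to\pg_3$ is the adjoint of $\pi_i:\pg_3\to\pi_i(\kg)$. So it also multiplies squared lengths by $b_i$, and it takes $\pi_i(\kg_l)$ onto $\pg_3^l$.

\begin{proof}[Proof of Theorem \ref{thm-ric}]
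Let $L:=\pi_1(K)\times\pi_2(K)$. Since $g$ is $\Ad(L)$-invariant on $\pg_1\oplus\pg_2$, the map
$$
G/K\longrightarrow N:=G/L=G_1/\pi_1(K)\times G_2/\pi_2(K)
$$
is a Riemannian submersion with totally geodesic fiber $F=L/K$ (see \cite[9.80]{Bss}). For $X\in\pg_1\oplus\pg_2$ and $U\in\pg_3$, O'Neill's formulas \cite[9.36]{Bss} read
\begin{align}
\ricci(X,X)&=\ricci_N(X,X)-\unm\sum_\alpha g\big([X,E_\alpha]_{\pg_3},[X,E_\alpha]_{\pg_3}\big), \label{ON1}\\
\ricci(U,U)&=\ricci_F(U,U)+\unc\sum_{\alpha,\beta}g\big([E_\alpha,E_\beta]_{\pg_3},U\big)^2, \label{ON2}
\end{align}
where $\{E_\alpha\}$ is a $g$-orthonormal basis of $\pg_1\oplus\pg_2$. We take it to consist of the vectors $e_\alpha/\sqrt{x_i}$, with $\{e_\alpha\}$ an orthonormal basis of $\pg_i$, $i=1,2$.

\smallskip\noindent{\it Horizontal part.}
The base is a product of two rescaled standard metrics and $[\pg_1,\pg_2]=0$, so \eqref{ON1} has no cross terms between $\pg_1$ and $\pg_2$. For $X\in\pg_i$, it follows from \eqref{WZ}, \eqref{sums} and \eqref{homot} that
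$$
\ricci(X,X)=\big\la(\unc I+\unm\cas_i)X,X\big\ra-\frac{b_i}{2x_i}\sum_lx_{3,l}\la\cas_{i,l}X,X\ra.
$$
Dividing by $x_i$ gives the operator in \eqref{ri}.

\smallskip\noindent{\it Vertical part.}
The fiber is locally $K\times K/\Delta K$, which $(k,k')\mapsto k(k')^{-1}$ identifies with the group $K$. Under this map the metric becomes bi-invariant, so its Ricci tensor is $-\unc\kil_\kg$, and $\vp(Z)$ goes to $b_1Z+b_2Z=Z$. For $U=\sum U^l$ with $U^l\in\pg_3^l$, we therefore get from \eqref{ON2}, \eqref{homot} and \eqref{sums}, applied to $W=\sum x_{3,l}\pi_i(U^l)$, that
$$
\ricci(U,U)=\sum_l\Big(\frac{\lambda_l}{4b_1b_2}+\frac{x_{3,l}^2}{4}\sum_{i=1}^2\frac{b_i(1-a_{il})}{x_i^2}\Big)|U^l|^2.
$$
Thus the $\pg_3^l$'s are $\ricci$-orthogonal, and dividing by $x_{3,l}$ gives \eqref{r3}.

\smallskip\noindent{\it Mixed part.}
Let $X\in\pg_i$ and $U\in\pg_3^l$, and let $\{e_\alpha\}$ now be an orthonormal basis of $\ggo$ adapted to $\kg$ and \eqref{dec}. Since $\kil_\ggo(X,U)=0$, the formula \cite[7.38]{Bss} for the Ricci tensor of a homogeneous metric writes $\ricci(X,U)$ as a linear combination of the products
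$$
\la[X,e_\alpha],e_\beta\ra\,\la[U,e_\alpha],e_\beta\ra,
$$
with coefficients depending only on the summands which contain $e_\alpha$ and $e_\beta$. The first factor vanishes unless one of $e_\alpha,e_\beta$ lies in $\pg_i$, because $\pg_i^\perp$ is a subalgebra. The second then vanishes unless both do, because $\ad U$ preserves $\pg_i$. All nonzero products thus have the same coefficient. Hence $\ricci(X,U)$ is a multiple of their sum, which is $-\kil_\ggo(X,U)=0$.
\end{proof}

\begin{remark}
Since $\frac{1}{b_1b_2}=\frac{c_1^2}{c_1-1}$, $b_1a_{1l}=(c_1-1)\lambda_l$ and $b_2a_{2l}=\frac{\lambda_l}{c_1-1}$, formula \eqref{r3} agrees term by term with the expression in \cite{LW},
$$
r_3^l=\tfrac{(c_1-1)\lambda_l}{4x_{3,l}}\Big(\tfrac{c_1^2}{(c_1-1)^2}-\tfrac{x_{3,l}^2}{x_1^2}-\tfrac{x_{3,l}^2}{(c_1-1)^2x_2^2}\Big)
+\tfrac{(c_1-1)x_{3,l}}{4c_1}\Big(\tfrac{1}{x_1^2}+\tfrac{1}{(c_1-1)x_2^2}\Big).
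$$
\end{remark}

\begin{example}\label{check}
We check the metric on $M^{19}$ independently of \S\ref{normal-sec}. For any normal metric $g_b=(z_1,z_2)$, put $w_i=z_i/c_i$. The vector $\vp(Z)$ is congruent modulo $\kg$ to $(Z_1,0)$, whose squared $g_b$-distance to $\kg$ is $\frac{w_1w_2}{w_1+w_2}|Z|^2$. By \eqref{homot}, $g_b$ is the diagonal metric $(z_1,z_2,y,\dots,y)$ with $y=\frac{z_1z_2}{w_1+w_2}$. (For $c_1\ne 2$, this corrects the value of $y$ in \cite[Lemma 5.2]{LW}.) On $M^{19}$ we have
$$
a_1=\tfrac14,\quad a_2=\tfrac23,\quad \kappa_1=\kappa_2=\tfrac12,\quad b_1=\tfrac{3}{11},\quad b_2=\tfrac{8}{11},\quad \lambda_1=\lambda_2=\tfrac{2}{11}.
$$
For $g_b=(3,2)$ we get $y=\frac{11}{5}$, and Theorem \ref{thm-ric} gives the Ricci eigenvalues
$$
r_1=\tfrac16-\tfrac{1}{60}, \qquad r_2=\tfrac14-\tfrac{1}{10}, \qquad r_3^1=r_3^2=\tfrac{5}{48}+\tfrac{11}{240}.
$$
All of them equal $\frac{3}{20}$.
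\end{example}

\section{Normal Einstein metrics on $M=G_1\times G_2/K$}\label{E-sec}

It remains to solve \eqref{uu}. Let $(\ggo_1,\kg)$ and $(\ggo_2,\kg)$ be Casimir pairs with $u_1u_2=1$. By Corollary \ref{gap}, we can order them so that
$$
u_1=1+\tfrac{2}{h}, \qquad u_2=\tfrac{h}{h+2}, \qquad\mbox{where}\quad h:=h_{\ggo_1}.
$$
Then $a_2>\kappa_2>0$, so $\kg$ is semisimple. Both operators $\cas_i$ are therefore invertible, and {\it $\kg$ has trivial centralizer in $\ggo_1$ and in $\ggo_2$}. Also $\ggo_1\ne\sug(2)$, so $h\geq 3$ and $u_2>\unm$.

We shall use the following consequence of Schur's lemma. If a subalgebra of $\sug(n)$ has trivial centralizer, then it acts irreducibly on $\CC^n$. For $\sog(n)$ or $\spg(n)$, the complex defining representation is an orthogonal sum of pairwise inequivalent irreducible modules, respectively orthogonal or symplectic.

\subsection{The second factor}
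Extend a maximal abelian subalgebra $\tg$ of $\kg$ to one of $\ggo_2$, and use the notation of \S\ref{pairs-sec} with $\hg=\ggo_2$. We identify the restriction $\bar\beta$ of a root $\beta$ to $\tg$ with its orthogonal projection.

\begin{lemma}\label{roots}
If $\beta$ is a long root of $\ggo_2$ with root vector $e$, then $|Pe|^2=\unm(\bar\beta,\bar\beta)|e|^2$ in the Hermitian norm. In particular, $\bar\beta$ is zero or a root of $\kg$.
\end{lemma}

\begin{proof}
Scale $e$ so that $e$, $f:=-\bar e$ and $H:=[e,f]$ form an $\mathfrak{sl}_2$-triple. Since $\beta$ is conjugate to $\theta$, the module $V(2\theta)$ contains $e^2$, and hence $f\cdot f\cdot e^2=2(H^2-2ef)$. As $u_2<1$, Lemmas \ref{eigen} and \ref{spec} show that $P$ is orthogonal to $V(2\theta)$, and so is $I$. Thus
$$
\kil_{\ggo_2}(PH,H)=2\kil_{\ggo_2}(Pe,f), \qquad \kil_{\ggo_2}(H,H)=2\kil_{\ggo_2}(e,f),
$$
which gives $|Pe|^2/|e|^2=|PH|^2/|H|^2$. Now $PH$ commutes with $\tg$, so it is the projection of $H$ onto $\tg_\CC$, and the last ratio is $\unm(\bar\beta,\bar\beta)$. If $\bar\beta\ne0$, then $Pe$ is a nonzero vector of weight $\bar\beta$ in $\kg_\CC$.
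\end{proof}

Projections of long root vectors to a subalgebra are also central to the theory of shared orbits \cite{BrlKst,Pny}, where the pairs met in the next proof occur as well. We do not use that theory.

\begin{lemma}\label{second}
We have $\kg\simeq\spg(r)^m$, and one of the following holds:
\begin{enumerate}[{\rm (a)}]
\item $h=2rm$, $m\geq 2$, and $\kg$ is block diagonal in $\ggo_2=\spg(rm)$.
\item $h=2r-2$ and $r\geq 3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\ggo_2=\spg(n)$, $n\geq2$. Its long roots are twice the weights of $\CC^{2n}$. By Lemma \ref{roots}, the highest weight of each irreducible summand of $\CC^{2n}$, which is nonzero as the summand is symplectic, is half a root of $\kg$. Only the long roots of $\spg(r)$, $r\geq 1$, are twice a weight. So the summands are the defining modules of distinct ideals, and $\kg=\bigoplus\spg(r_l)$ is block diagonal with $\sum r_l=n$. The Killing constants $\frac{r_l+1}{n+1}$ agree, hence all $r_l$ equal some $r$. Now \eqref{trace} gives $\kappa_2=\frac{2r+1}{2(n+1)}$ and $u_2=\frac{n}{n+1}$, which is case (a).

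Suppose next that all roots of $\ggo_2$ are long. By Lemma \ref{roots}, every nonzero $\tg$-weight $\mu$ of $(\ggo_2)_\CC$ is a root of $\kg$. The trace of $P$ on its weight space is $1$, so the same lemma shows that $\mu$ has multiplicity $2/(\mu,\mu)$. Since $0<\kappa_2<a_2$, no irreducible summand of $\qg_\CC$ is trivial or adjoint. Each one thus has as highest weight the dominant short root of a simple ideal of $\kg$ with two root lengths, and its nonzero weights are the short roots of that ideal. It follows that the long roots of $\kg$ have multiplicity $1$, hence squared length $2$. The short ones then have multiplicity $2$, or $3$ in type $\Gg_2$.

A simple ideal $\kg'$ of $\kg$ acts nontrivially on $\qg$, because $\ggo_2$ is simple. By the above, the nontrivial part of this action is one copy of the short root module, or two copies in type $\Gg_2$. In other words, it is the isotropy representation of one of
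$$
\SU(2r)/\Spe(r), \qquad \SO(2r+2)/\SO(2r+1), \qquad \Eg_6/\Fg_4, \qquad \SO(8)/\Gg_2 \qquad (r\geq 2).
$$
This representation determines $\kil_{\ggo_2}|_{\kg'}$, so $(a_2,\kappa_2)$ is the same as for that space, namely $(\frac{r+1}{2r},\frac12)$, $(\frac{2r-1}{2r},\frac12)$, $(\frac34,\frac12)$ or $(\frac23,\frac13)$. Accordingly, $u_2=\frac{r-1}{r}$, $\frac1r$, $\frac12$ or $\frac13$. As $u_2>\unm$, every ideal is $\spg(r)$ with the same $r\geq 3$, which is case (b).

For the remaining algebras we quote the eigenvalues of $\Omega$ from \cite[\S1]{LndMnv}. Apart from $0$ and the one on $V(2\theta)$, they are of the form $2-p/h_{\ggo_2}$, where
$$
\begin{array}{c|ccc}
\ggo_2 & \sog(n),\ n\geq 7\mbox{ odd} & \Fg_4 & \Gg_2\\ \hline
h_{\ggo_2} & n-2 & 9 & 4\\
p & 4,\ n-4 & 5,\ 6 & 8/3,\ 10/3
\end{array}
$$
By Lemma \ref{eigen}, $u_2=1-p/h_{\ggo_2}$, and $u_2>\unm$ leaves only $u_2=1-\frac{4}{n-2}$. This gives $n=2h+6$, which is not odd.
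\end{proof}

\subsection{The first factor}

\begin{proposition}\label{only}
The only aligned spaces given by two Casimir pairs with $u_1u_2=1$ are those in Theorem \ref{thm-normal}, {\rm (iii)}.
\end{proposition}

\begin{proof}
By Lemma \ref{second}, $h$ is even and $4\leq h\leq 2\rank\kg$, with $h=2\rank\kg$ only in case (a). The algebra $\ggo_1$ is exceptional or one of $\sug(h)$, $\spg(h-1)$, $\sog(h+2)$. We regard $\sug(4)$ as $\sog(6)$.

If $\ggo_1$ is exceptional, then $(h,\rank\ggo_1)$ is one of $(4,2)$, $(9,4)$, $(12,6)$, $(18,7)$, $(30,8)$. So we are in case (a), and $\kg$ has maximal rank in $\Gg_2$ or $\Eg_6$. In $\Gg_2$, the two ideals of $\spg(1)^2$ correspond to a long and a short root and have different Killing constants. In $\Eg_6$ the Weyl group does not contain $-I$, whereas that of $\kg$ does. Both cases are impossible.

Let $\ggo_1$ be $\sug(h)$ or $\spg(h-1)$, with defining module $V$ of dimension $h$ or $2h-2$. Then $V$ is $\kg$-irreducible. This needs proof only for $\spg(h-1)$, where $(\ggo_1)_\CC=S^2V$. If $V'$ and $V''$ were two summands, with Casimir constants $c'\geq c''$, then $V'\otimes V''$ would be orthogonal to $\kg$. Taking the trace of $\cas_1$ on it gives $\kappa_1=c'+c''$. But on the square of a highest weight vector of $V'$ the eigenvalue of $\cas_1$ exceeds $2c'\geq\kappa_1>a_1$, a contradiction.

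Thus $V$ is a tensor product of $m$ nontrivial $\spg(r)$-modules, and $(2r)^m\leq\dim V\leq 2h-2$. In case (a) this forces $r=1$ and $m\leq 3$. If $m=3$, then $\dim V\in\{6,10\}$ is not a product of three factors greater than $1$. If $m=2$, then $V=\CC^2\otimes\CC^3$ and the two ideals have Dynkin indices $3$ and $8$, hence different Killing constants. In case (b) it forces $m=1$. The only nontrivial irreducible $\spg(r)$-module of dimension at most $4r-6$ is $\CC^{2r}$, so $r=3$ and $\ggo_1=\spg(3)=\kg$, which is excluded.

Therefore $\ggo_1=\sog(h+2)$. Case (b) cannot occur, as $\dim\sog(2r)<\dim\spg(r)$. In case (a), $a_1=\frac{r+1}{jh}$, where the positive integer $j$ is the Dynkin index of an ideal $\spg(r)$ in $\ggo_1$. Since $\kappa_1=a_1+\frac1h$, equation \eqref{trace} becomes
$$
\frac{r+1}{j}=2r-\frac{2r+1}{rm+1}.
$$
The right side lies in $[2r-1,2r)$, and it equals $2r-1$ only if $m=2$. Hence $(r,j)$ is $(1,2)$ or $(2,1)$, and $m=2$ in both cases. So $\kg\simeq\sog(n)^2$ and $\ggo_1=\sog(2n)$, with $n=2r+1\in\{3,5\}$.

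The irreducible orthogonal $\kg$-modules of dimension at most $2n$ have dimensions $1,3,3,4,5,5$ for $n=3$ and $1,5,5,10,10$ for $n=5$. The only faithful sum of distinct ones with total dimension $2n$ is that of the two vector representations. Thus $\kg$ is block diagonal in $\sog(2n)$, as it is in $\ggo_2=\spg(2r)$. Every automorphism of $\spg(r)^2$ extends to $\spg(2r)$, so this determines the pair $(\ggo,\kg)$.
\end{proof}

\end{document}
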